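\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\IND}{\mathbf 1}
\newcommand{\veps}{\varepsilon}

\title{A dimension-free bound on the number of outliers\\ of deformed random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

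\begin{abstract}
We study the eigenvalues of $A+X$, where $A$ is an arbitrary deterministic matrix and $X$ is a sum of independent centered random matrices of rank one. This covers independent entries with any variance profile and any sparsity, independent rows, and a fixed matrix multiplied by random signs. Only second moments are assumed. The covariance of $X$ determines a region of the plane which, in the i.i.d.\ case, corresponds to the complement of the limiting spectrum. We bound the number of eigenvalues in this region by a weighted count of cycles, with no dependence on the dimension and no loss in the size of the region. The bound comes from a deterministic inequality: for any complex matrix $K$ such that $W=(|K_{ij}|^2)$ has spectral radius $\rho<1$, the squared moduli of the principal minors of $K$ sum to at most $\det(I-W)^{-4/(1-\rho)}$. The exponent is optimal up to the numerical constant. As an application, we prove the stability of outliers for non-normal deformations of full rank, with a variance profile, under Lindeberg's condition.
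\end{abstract}

\section{Introduction}

\subsection{How many outliers?}

Let $X$ be an $N\times N$ matrix with i.i.d.\ centered entries of variance $1/N$. If the entries are Gaussian, the eigenvalues fill the unit disc, and with high probability none of them is at a fixed distance from it. Suppose now that
\begin{equation}\label{eq:sparse}
\dP(X_{ij}=2)=\dP(X_{ij}=-2)=\frac1{8N},\qquad \dP(X_{ij}=0)=1-\frac1{4N}.
\end{equation}
The variances have not changed. However, with probability bounded away from zero, some row has its only non-zero entry on the diagonal, and then $2$ or $-2$ is an eigenvalue. As a third example, let $X$ be diagonal with independent standard Gaussian entries. Each row has again total variance one, but now a positive fraction of the eigenvalues lies outside the unit disc.

Second moments therefore cannot decide whether there are outliers. They can still control how many there are. For \eqref{eq:sparse}, Mohanty and Rajaraman's method \cite{MR} shows that this number stays bounded. What distinguishes the third example is that its variances give a large total weight to short cycles.

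We are interested in the same question for a deformed matrix $A+X$. Bordenave and Capitaine \cite{BC} located the outliers of this model when $X$ has i.i.d.\ entries with four moments and $A$ belongs to a suitably convergent sequence. We prove one inequality which holds in every dimension, for every $A$, and for a class of noises which contains the three examples above.

\subsection{The deformed model}

The eigenvalues of $B\in M_N(\C)$, counted with algebraic multiplicity, are denoted by $\lambda_i(B)$. We write $\rho(B)$ for the spectral radius, $\|B\|$ for the operator norm and $\|B\|_2$ for the Frobenius norm. Let $A\in M_N(\C)$ be deterministic. Our assumption on the noise is the following.
\begin{enumerate}
\item[(X1)] $X=Z_1+\cdots+Z_m$, where the $Z_k$ are independent random elements of $M_N(\C)$, of rank at most one, with $\E\|Z_k\|^2<\infty$ and $\E Z_k=0$.
\end{enumerate}
A centered square integrable matrix satisfies (X1) if its entries are independent, or only its rows. So does $\diag(\xi_1,\dots,\xi_N)K$, where $K$ is deterministic and the $\xi_i$ are independent, centered and square integrable. The class is stable under left and right multiplication by deterministic matrices. For $z$ outside the spectrum of $A$, we set $R(z)=(zI-A)^{-1}$ and
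$$
\Phi=\E\big[X\otimes\overline X\big],\qquad \Phi_z=\E\big[R(z)X\otimes\overline{R(z)X}\big].
$$
The region where we look for outliers is the open set
$$
\Omega=\{z\in\C : zI-A\text{ is invertible and }\rho(\Phi_z)<1\}.
$$

When $X$ has independent entries with variances $s_{ij}$, the non-zero eigenvalues of $\Phi_z$ are those of the $N\times N$ matrix $T(z)$ given by
\begin{equation}\label{eq:T}
T(z)_{ij}=\sum_{k=1}^N|R(z)_{ik}|^2\,s_{kj}
\end{equation}
(see Lemma \ref{le:T}). If $s_{ij}=\sigma^2/N$, then $\rho(\Phi_z)=\sigma^2\|R(z)\|_2^2/N$. In this case, the inequality $\rho(\Phi_z)<1$ is the finite $N$ form of the condition which describes the complement of the limiting spectrum in \cite[Proposition 1.2]{BC}.

In general, $\Phi$ has the same non-zero eigenvalues as a matrix with non-negative entries (Lemma \ref{le:reduction}). For any square matrix $W$ with this property and $\rho(W)<1$, we define
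\begin{equation}\label{eq:defE}
L(W)=-\log\det(I-W)=\sum_{k\ge1}\frac{\Tr W^k}{k},\qquad \cE(W)=\frac{4L(W)}{1-\rho(W)}.
\end{equation}
When $W$ is non-negative, $L(W)$ is the total weight of the cycles of the directed graph weighted by $W$, that is, the logarithm of its zeta function.

\subsection{Second moment of the determinant}

Our main result is the following inequality.

\begin{theorem}\label{th:det}
If $X$ satisfies (X1) and $\rho(\Phi)<1$, then
$$
\E|\det(I-X)|^2\le e^{\cE(\Phi)}=\det(I-\Phi)^{-4/(1-\rho(\Phi))}.
$$
\end{theorem}

It is equivalent to a statement with no randomness. For $K\in M_n(\C)$ and $J,J'\subset\{1,\dots,n\}$, let $K_{J,J'}$ be the submatrix with rows in $J$ and columns in $J'$. The empty determinant being $1$, we set
$$
\cZ(K)=\sum_{J\subset\{1,\dots,n\}}|\det K_{J,J}|^2 .
$$

\begin{theorem}\label{th:minors}
Let $K\in M_n(\C)$ and $W=(|K_{ij}|^2)_{i,j}$. If $\rho(W)<1$, then $\cZ(K)\le e^{\cE(W)}$.
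\end{theorem}

Let us explain where the difficulty lies. Expand $|\det K_{J,J}|^2$ as a sum over pairs of permutations of $J$. The pairs of equal permutations contribute to $\cZ(K)$ exactly the permanent of $I+W$, which is at most $\det(I-W)^{-1}$. The other pairs can interfere constructively. For a Hadamard matrix of size $n$, the squared determinant is $n^n$, while the equal pairs give only $n!$. A comparison minor by minor would thus lose a constant factor in the condition on $\rho(W)$, and hence a macroscopic part of $\Omega$. Theorem \ref{th:minors} shows that the interferences can be paid for with the weight of the cycles, all the way up to $\rho(W)=1$.

\subsection{Number of outliers}

Let $D$ be a connected open subset of $\C\cup\{\infty\}$, bounded by finitely many disjoint smooth Jordan curves. Fix a point $o\in D$ which is not an eigenvalue of $A$. Let $G$ be the Green function of $D$ with pole at $o$, which is positive on $D$, and let $\nu$ be the harmonic measure on $\partial D$ seen from $o$. We count the eigenvalues of a matrix $B$ in $D$ with the weight $G$:
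$$
\Sigma(B)=\sum_{i:\,\lambda_i(B)\in D}G(\lambda_i(B)).
$$

\begin{theorem}\label{th:count}
Assume that $X$ satisfies (X1) and that $\partial D\subset\Omega$. Set $\cE_D=\int_{\partial D}\cE(\Phi_z)\,d\nu(z)$.
\begin{enumerate}[(i)]
\item If $o=\infty$, then
$$
\E\exp\big(2\Sigma(A+X)\big)\le\exp\big(2\Sigma(A)+\cE_D\big).
$$
\item For any $o$, the same inequality holds with $\frac1{2\pi}\int_0^{2\pi}\Sigma(A+e^{i\theta}X)\,d\theta$ in place of $\Sigma(A+X)$.
\end{enumerate}
\end{theorem}

Part (ii) deals with the holes of the spectrum. If $e^{i\theta}X$ has the law of $X$ for all $\theta$, it gives $\E\Sigma(A+X)\le\Sigma(A)+\cE_D/2$. For $A=0$, part (i) becomes a concentration inequality for eigenvalues, in which no norm of $X$ or of its summands appears.

\begin{corollary}\label{cor:disc}
Assume that $X$ satisfies (X1), and let $r'>r>\sqrt{\rho(\Phi)}$. Then
$$
\E\prod_{i=1}^N\max\Big(1,\frac{|\lambda_i(X)|}{r}\Big)^2\le e^{\cE(\Phi/r^2)} .
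$$
In particular, for every integer $k\ge1$,
$$
\dP\big(X\text{ has at least }k\text{ eigenvalues of modulus at least }r'\big)\le\frac{e^{\cE(\Phi/r^2)}-1}{(r'/r)^{2k}-1}.
$$
\end{corollary}

For i.i.d.\ entries of variance $1/N$, we have $\rho(\Phi)=1$ and $L(\Phi/r^2)=-\log(1-r^{-2})$. By the circular law, the radius $\sqrt{\rho(\Phi)}$ cannot be lowered. For independent entries and a general $A$, the cycles are easy to estimate.

\begin{corollary}\label{cor:entries}
Let $\kappa\ge1$, $s>0$ and $0<\delta<1$. Assume that $X$ has independent centered entries whose variances satisfy $s_{ij}\le s$ and $\sum_{i,j}s_{ij}\le\kappa N$. Take $o=\infty$, and assume that $\|R(z)\|\le\kappa$ and $\rho(T(z))\le1-\delta$ on $\partial D$. If $G\ge g>0$ on a Borel set $\Gamma\subset D$, then
$$
\dP\big(A+X\text{ has at least }k\text{ eigenvalues in }\Gamma\big)\le\exp\Big(2\Sigma(A)+\frac{6\kappa^5Ns}{\delta^2}-2gk\Big).
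$$
\end{corollary}

Thus, for fixed $\kappa,\delta,g$, if $A$ has no eigenvalue in $D$, the noise creates $O(1+Ns)$ outliers in $\Gamma$. This number is bounded when the variances are $O(1/N)$, even for a noise of bounded mean degree such as \eqref{eq:sparse} and a non-normal $A$ of full rank. It is $O(N/b)$ for a band matrix of width $b$. The order $Ns$ is attained: a diagonal matrix whose entries take each of the values $\pm2$ with probability $s/8$, and vanish otherwise, has on average $Ns/4$ eigenvalues of modulus $2$.

The next proposition shows that the other features of these results are also needed.

\begin{proposition}\label{prop:optimal}
\begin{enumerate}[(i)]
\item If the constant $4$ in \eqref{eq:defE} is replaced by any $c<1/8$, then Theorem \ref{th:minors} and the first inequality of Corollary \ref{cor:disc} become false. There are counterexamples with $\rho(W)$, respectively $\rho(\Phi/r^2)$, arbitrarily close to $1$, so the factor $1/(1-\rho)$ cannot be improved.
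\item Theorem \ref{th:det} is false for summands of rank two, whatever constant replaces $4$.
\item Theorem \ref{th:count}(ii) is false without the average over $\theta$, whatever constant replaces $4$.
\end{enumerate}
\end{proposition}

\subsection{Stable outliers}

We finally give a setting where the noise creates no outlier at all. We consider sequences $A_N$ and $X_N$, and write $R_N(z)$ and $T_N(z)$ for the associated matrices. Fix $\kappa\ge1$, $0<\delta<1$ and an open set $U\subset\C$.
\begin{enumerate}
\item[(X2)] The entries $X_{ij}$ of $X_N$ are independent and centered, $s_{ij}=\E|X_{ij}|^2\le\kappa/N$, and for every $\veps>0$,
$$
\lim_{N\to\infty}\ \max_{i,j}\ N\,\E\big[|X_{ij}|^2\IND_{\{|X_{ij}|>\veps\}}\big]=0 .
$$
\item[(A1)] For all large $N$ and all $z\in U$, the matrix $zI-A_N$ is invertible, $\|R_N(z)\|\le\kappa$ and $\rho(T_N(z))\le1-\delta$.
\end{enumerate}

\begin{theorem}\label{th:stable}
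Assume (X2) and (A1), and let $\Gamma\subset U$ be compact. With probability tending to one, none of the matrices $A_N+wX_N$, $|w|\le1$, has an eigenvalue in $\Gamma$. In particular, if $\Gamma$ is the boundary of a compact set $V$, then with probability tending to one, $A_N+X_N$ and $A_N$ have equally many eigenvalues in $V$.
\end{theorem}

No convergence of $A_N$ or of the profile is required, and the variances may vanish. Assumption (X2) holds for normalized i.i.d.\ entries with a finite variance, and for sparse sign matrices whose mean degree diverges arbitrarily slowly. The hypotheses of \cite[Theorem 1.3]{BC} imply (A1) near the boundary of the compact set considered there, by the Woodbury identity. The conclusion of that theorem therefore holds without a fourth moment, in probability instead of almost surely.

\subsection{Discussion and related results}

Outliers of i.i.d.\ matrices were described by Tao \cite{Tao} for deformations of bounded rank, in \cite{BC} for full rank, and in \cite{BBCC} for polynomial models. Variance profiles are treated in \cite{AEKN,AEK,AK}, and very general models are covered by the comparison with free probability of \cite{BBH,BH}. These works rely on operator norms or on the singular values of $A+X-zI$. They need higher moments or uniformly small summands, and do not apply to \eqref{eq:sparse}. When they apply, they exclude outliers altogether. For band matrices with light tails and a large enough width, this is stronger than Corollary \ref{cor:entries}.

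Another approach works directly with the characteristic polynomial. It was used by Basak and Zeitouni \cite{BZ} for Toeplitz matrices with vanishing noise. Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite{BCG} obtained in this way the convergence of the spectral radius under a second moment. Their method was extended to sparse matrices by Coste \cite{Coste}, to deformations of bounded rank by Han \cite{Han}, and to variance profiles by Hachem and Louvaris \cite{HL}. Mohanty and Rajaraman \cite{MR} combined the second moment with Jensen's formula to count outliers non-asymptotically. Han and Song \cite{HS} used it to find the limiting spectrum for general profiles and diagonal deformations. For independent entries and a diagonal $A$, the second moment is a permanent and there is no interference. As far as we know, no dimension-free bound valid on the whole of $\Omega$ was available for a general deformation together with a general profile, or for general sums of rank one matrices.

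The new ingredient here is Theorem \ref{th:minors}. Its proof is a barrier argument for stable polynomials, in the spirit of Batson, Spielman and Srivastava \cite{BSS} and of Marcus, Spielman and Srivastava \cite{MSS}. Sums of products of principal minors were studied with stable polynomials by Anari and Oveis Gharan \cite{AO} and by Straszak and Vishnoi \cite{SV}, whose approximation factors are exponential in the degree or the dimension. The passage from Theorem \ref{th:det} to Theorem \ref{th:count} is the argument of \cite{MR}, on a general domain. The proof of Theorem \ref{th:stable} follows the scheme of \cite{BCG}, with a graph estimate of the kind used in \cite[Section 4]{BC}. We do not study the law of the unstable outliers of \cite{BC}, which arise when $R(z)$ is very large.

Section \ref{sec:prelim} reduces Theorem \ref{th:det} to Theorem \ref{th:minors} and collects the facts that we need on stable polynomials. Theorem \ref{th:minors} is proved in Section \ref{sec:minors}. Theorem \ref{th:count} and its corollaries are proved in Section \ref{sec:count}, and Theorem \ref{th:stable} in Section \ref{sec:stable}. Section \ref{sec:optimal} contains the examples behind Proposition \ref{prop:optimal}.

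\section{Preliminaries on covariances and stable polynomials}
\label{sec:prelim}

\subsection{Reduction to principal minors}

We use several times that two products $BC$ and $CB$ have the same non-zero eigenvalues, with multiplicities. The next lemma shows that Theorem \ref{th:det} follows from Theorem \ref{th:minors}.

\begin{lemma}\label{le:reduction}
Let $X$ satisfy (X1). There is a square matrix $K$ such that $\E|\det(I-X)|^2\le\cZ(K)$, and such that $\Phi$ and $W=(|K_{ef}|^2)_{e,f}$ have the same non-zero eigenvalues, with multiplicities.
\end{lemma}

\begin{proof}
In finite dimension, the mean of an integrable random vector belongs to the convex hull of its range. Absorbing the convex weights, we may therefore write
$$
\E\big[Z_k\otimes\overline{Z_k}\big]=\sum_{e\in E_k}B_e\otimes\overline{B_e},\qquad B_e=u_ev_e^*,
$$
for some disjoint finite sets $E_k$ and vectors $u_e,v_e\in\C^N$. Let $(\xi_e)$ be independent uniform signs, independent of the $Z_k$, and let $Z_k'=\sum_{e\in E_k}\xi_eB_e$.

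Fix $B\in M_N(\C)$. As $Z_k$ has rank at most one, $\det(B-Z_k)=\det B-\Tr(\adj(B)Z_k)$. Hence
$$
\E|\det(B-Z_k)|^2=|\det B|^2+\sum_{e\in E_k}|\Tr(\adj(B)B_e)|^2 .
$$
The polynomial $\det(B-Z_k')$ is affine in each $\xi_e$. Its constant term is $\det B$ and its linear coefficients are $-\Tr(\adj(B)B_e)$. By orthogonality of the monomials, $\E|\det(B-Z_k)|^2\le\E|\det(B-Z_k')|^2$. Replacing the summands one at a time, conditionally on the others, we get
$$
\E|\det(I-X)|^2\le\E\Big|\det\Big(I-\sum_e\xi_eu_ev_e^*\Big)\Big|^2=\E|\det(I-\diag(\xi)K)|^2=\cZ(K),
$$
where $K_{ef}=v_e^*u_f$. The last equality comes from the expansion of the determinant in principal minors. Finally, by independence and centering, $\Phi=\sum_e(u_e\otimes\bar u_e)(v_e\otimes\bar v_e)^*$, and $(v_e\otimes\bar v_e)^*(u_f\otimes\bar u_f)=W_{ef}$.
\end{proof}

Conversely, Theorem \ref{th:minors} is the case $X=\diag(\xi)K$ of Theorem \ref{th:det}.

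\subsection{Case of independent entries}

\begin{lemma}\label{le:T}
If $X$ has independent centered entries with variances $s_{ij}$, then $\Phi_z$ and $T=T(z)$ have the same non-zero eigenvalues, with multiplicities. If moreover $s_{ij}\le s$, $\sum_{i,j}s_{ij}\le\kappa N$, $\|R(z)\|\le\kappa$ and $\rho(T)\le1-\delta$, then
$$
\Tr T\le\kappa^2Ns\qquad\text{and}\qquad \Tr T^k\le\kappa^5Ns\,(1-\delta)^{k-2}\quad\text{for }k\ge2 .
$$
\end{lemma}

\begin{proof}
Write $R=R(z)$, and let $(e_i)$ be the canonical basis. We have $\Phi_z=\sum_jb_j(e_j\otimes e_j)^*$ with $b_j=\sum_ks_{kj}\,Re_k\otimes\overline{Re_k}$, and $(e_i\otimes e_i)^*b_j=T_{ij}$. This proves the first claim. Next, $\Tr T\le s\|R\|_2^2\le\kappa^2Ns$. The row and column sums of $(|R_{ij}|^2)$ are at most $\kappa^2$, so its operator norm is at most $\kappa^2$. Thus $\|T\|_2^2\le\kappa^4\sum_{i,j}s_{ij}^2\le\kappa^5Ns$. We conclude with Schur's inequality $\sum_i|\lambda_i(T)|^2\le\|T\|_2^2$.
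\end{proof}

\subsection{Stable polynomials}

A polynomial with real coefficients is \emph{real stable} if it does not vanish when all its variables have positive imaginary part. It is \emph{multi-affine} if it has degree at most one in each variable. We use three known properties of a real stable polynomial $Q$, where $\partial_a,\partial_b$ denote the derivatives in two distinct variables.
\begin{enumerate}
\item[(S1)] Giving a real value to a variable yields a polynomial which is real stable or zero \cite[Lemma 2.4]{Wagner}.
\item[(S2)] $(1-\partial_a\partial_b)Q$ is real stable or zero. See \cite[Section 2.1]{AO}; this goes back to Lieb and Sokal \cite{LS}.
\item[(S3)] If $Q$ is multi-affine, then $Q\,\partial_a\partial_bQ\le\partial_aQ\,\partial_bQ$ at every real point \cite[Theorem 5.6]{Branden}.
\end{enumerate}

Let $E$ be a finite set. We call a polynomial $P$ in the variables $(x_e,y_e)_{e\in E}$ \emph{admissible} if it is multi-affine, its coefficients are non-negative, $P(0,0)>0$, and $P(x,-y)$ is real stable. By complex conjugation, the last condition is equivalent to the real stability of $P(-x,y)$. The definition is thus symmetric in $x$ and $y$. An admissible polynomial is positive on the orthant $\{x\ge0,\,y\ge0\}$, and (S3) gives, on this orthant,
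\begin{equation}\label{eq:rayleigh}
\partial_{x_e}\partial_{x_f}\log P\le0,\qquad\partial_{y_e}\partial_{y_f}\log P\le0\qquad(e\ne f).
\end{equation}
For $e\in E$ and $\alpha\ge0$, we define a polynomial in the variables indexed by $E\setminus\{e\}$ by
$$
C_{e,\alpha}P=(1+\partial_{x_e}\partial_{y_e})P\,\big|_{x_e=y_e=\alpha}.
$$
If $P$ is admissible, then so is $C_{e,\alpha}P$. Indeed, its coefficients are non-negative, its constant term is positive, and stability follows from (S2) and (S1) applied to $P(x,-y)$.

\section{Principal minors: proof of Theorem \ref{th:minors}}
\label{sec:minors}

We shall see that $\cZ(K)$ is obtained from an admissible polynomial by applying all the operators $C_{e,0}$. We apply instead $C_{e,\alpha_e}$ with well chosen $\alpha_e>0$, which can only increase the result, and we compare at each step with the exponential of a quadratic function. The shifts $\alpha_e$ turn the interferences into linear terms. The quadratic part then follows exactly the Gaussian elimination of $I-W$, which is why the condition $\rho(W)<1$ suffices.

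\subsection{Quadratic barriers}

Consider a function of the form
\begin{equation}\label{eq:q}
q(x,y)=c+\sum_{i\in E}g_ix_i+\sum_{j\in E}h_jy_j+\sum_{i,j\in E}x_iw_{ij}y_j,
\end{equation}
with non-negative coefficients. We say that $q$ is a \emph{barrier} for an admissible polynomial $P$ if $\log P(0,0)\le c$ and, on the whole orthant,
$$
\partial_{x_e}\log P\le\partial_{x_e}q\quad\text{and}\quad\partial_{y_e}\log P\le\partial_{y_e}q\qquad\text{for all }e\in E .
$$

\begin{lemma}\label{le:start}
Let $K\in M_n(\C)$, $D_x=\diag(x_1,\dots,x_n)$ and $P_K(x,y)=\det(I+D_xKD_yK^*)$. Then $P_K$ is admissible and, for all $\alpha_1,\dots,\alpha_n\ge0$,
\begin{equation}\label{eq:contract}
\cZ(K)\le C_{n,\alpha_n}\cdots C_{1,\alpha_1}P_K .
\end{equation}
If $W_{ij}\ge|K_{ij}|^2$ for all $i,j$, then $x^\top Wy$ is a barrier for $P_K$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula,
$$
P_K(x,y)=\sum_{|J|=|J'|}|\det K_{J,J'}|^2\prod_{i\in J}x_i\prod_{j\in J'}y_j .
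$$
So $P_K$ is multi-affine, with non-negative coefficients and constant term $1$. If all $x_i,y_j$ have positive imaginary part, the matrix $D_x^{-1}-KD_yK^*$ has a negative definite imaginary part and is invertible. Hence $P_K(x,-y)\ne0$, and $P_K$ is admissible. When all $\alpha_e$ vanish, the right side of \eqref{eq:contract} retains exactly the terms with $J=J'$, and equals $\cZ(K)$. It is non-decreasing in each $\alpha_e$, which proves \eqref{eq:contract}.

For $x,y\ge0$, we have $P_K=\det H$ with $H=I+\sum_jy_jv_jv_j^*$, where $v_j$ is the $j$-th column of $D_x^{1/2}K$. Since $H\ge I$,
$$
\partial_{y_j}\log P_K=v_j^*H^{-1}v_j\le\|v_j\|^2\le\sum_ix_iW_{ij}.
$$
The bound on $\partial_{x_i}\log P_K$ follows in the same way from $P_K=\det(I+D_yK^*D_xK)$.
\end{proof}

\subsection{Elimination of one pair of variables}

Given $q$ as in \eqref{eq:q} and $e\in E$, we isolate the variables $x_e,y_e$ by writing
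$$
q=q_0+x_e\,\ell+y_e\,\mu+w_{ee}\,x_ey_e,\qquad \ell=g_e+\sum_{j\ne e}w_{ej}y_j,\qquad\mu=h_e+\sum_{i\ne e}x_iw_{ie}.
$$
The following proposition is the main step of the paper.

\begin{proposition}\label{prop:step}
Let $q$ be a barrier for an admissible polynomial $P$. Assume that $0<w_{ee}<1$ and set $\alpha=\sqrt{w_{ee}}$. Then
$$
\tilde q=q_0+\frac{(\ell+2\alpha)(\mu+2\alpha)}{1-\alpha^2}
$$
is a barrier for $\tilde P=C_{e,\alpha}P$.
\end{proposition}

\begin{proof}
The variables other than $x_e,y_e$ range over the orthant and are omitted from the notation. We write $P(s,t)$ and $q(s,t)$ for the values at $x_e=s$, $y_e=t$.

\medskip\noindent{\bf Step 1: an identity.} Let $\beta=\alpha+1/\alpha$, and let
$$
\varphi=(\partial_{y_e}\log P)(\beta,0)\ge0,
$$
which is a function of the other variables. If $P(s,t)=p_{00}+p_{10}s+p_{01}t+p_{11}st$, then $\tilde P=(p_{00}+p_{10}\alpha)+\alpha(p_{01}+p_{11}\beta)$. In other words,
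\begin{equation}\label{eq:identity}
\tilde P=P(\alpha,0)+\alpha\varphi\,P(\beta,0).
\end{equation}
For every affine function $f$ of one variable,
\begin{equation}\label{eq:affine}
f(\alpha)+\alpha\varphi f(\beta)=(1+\alpha\varphi)f(s_*),\qquad\text{where}\quad s_*=\alpha+\frac{\varphi}{1+\alpha\varphi}.
\end{equation}
The barrier property at the point $(\beta,0)$ gives $\varphi\le\mu+\alpha^2\beta=\mu+\alpha+\alpha^3$. Consequently,
\begin{equation}\label{eq:sstar}
0\le s_*\le\alpha+\varphi\le\mu+2\alpha+\alpha^3\le\frac{\mu+2\alpha}{1-\alpha^2}.
\end{equation}

\noindent{\bf Step 2: the derivatives.} Let $j\ne e$. By \eqref{eq:rayleigh}, $\partial_{y_j}\varphi\le0$. We differentiate \eqref{eq:identity} and drop the term which contains $\partial_{y_j}\varphi$. We then apply \eqref{eq:affine} to $f(s)=(\partial_{y_j}P)(s,0)$, and find
$$
\partial_{y_j}\tilde P\le(\partial_{y_j}P)(\alpha,0)+\alpha\varphi\,(\partial_{y_j}P)(\beta,0)=(1+\alpha\varphi)\,(\partial_{y_j}P)(s_*,0).
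$$
By \eqref{eq:identity} and \eqref{eq:affine}, we also have $\tilde P=(1+\alpha\varphi)P(s_*,0)$. The barrier property at the point $(s_*,0)$ and \eqref{eq:sstar} now give
$$
\partial_{y_j}\log\tilde P\le(\partial_{y_j}\log P)(s_*,0)\le\partial_{y_j}q_0+s_*w_{ej}\le\partial_{y_j}q_0+w_{ej}\frac{\mu+2\alpha}{1-\alpha^2}=\partial_{y_j}\tilde q .
$$
The hypotheses and the definitions of $\tilde P$ and $\tilde q$ are symmetric in $x$ and $y$. So we also have $\partial_{x_i}\log\tilde P\le\partial_{x_i}\tilde q$ for $i\ne e$.

\medskip\noindent{\bf Step 3: the constant term.} Set all the other variables to zero, so that $\ell=g_e$ and $\mu=h_e$. Integrating the inequality $(\partial_{x_e}\log P)(s,0)\le g_e$, we get $\log P(s_*,0)\le c+g_es_*$. Hence, by \eqref{eq:sstar},
$$
\log\tilde P\le\alpha\varphi+c+g_es_*\le c+(g_e+\alpha)(\alpha+\varphi)\le c+\frac{(g_e+2\alpha)(h_e+2\alpha)}{1-\alpha^2}.
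$$
The right side is the constant term of $\tilde q$. Finally, $\tilde q$ is clearly of the form \eqref{eq:q}, with non-negative coefficients.
\end{proof}

\subsection{Iteration}

\begin{lemma}\label{le:iterate}
Let $K\in M_n(\C)$, and let $W$ be a matrix with positive entries such that $W_{ij}\ge|K_{ij}|^2$ and $\|W\|<1$. Then
$$
\log\cZ(K)\le\frac{4L(W)}{1-\|W\|}.
$$
\end{lemma}

\begin{proof}
We first run Gaussian elimination on $I-W$. Set $w^{(1)}=W$ and, for $i,j>e$,
$$
w^{(e+1)}_{ij}=w^{(e)}_{ij}+\frac{w^{(e)}_{ie}w^{(e)}_{ej}}{1-w^{(e)}_{ee}} .
$$
The pivot $1-w^{(e)}_{ee}$ is the ratio of the leading principal minors of $I-W$ of sizes $e$ and $e-1$. These minors are positive because $\|W\|<1$. So all the matrices $w^{(e)}$ are well defined and have positive entries, and $\alpha_e=(w^{(e)}_{ee})^{1/2}$ belongs to $(0,1)$. Moreover $\prod_e(1-\alpha_e^2)=\det(I-W)$, so that
\begin{equation}\label{eq:pivots}
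\sum_e\alpha_e^2\le L(W).
\end{equation}

We start from $P_K$ and its barrier $q^{(1)}=x^\top Wy$, and apply Proposition \ref{prop:step} for $e=1,\dots,n$. This produces barriers $q^{(2)},\dots,q^{(n+1)}$, and the matrix of the bilinear part of $q^{(e)}$ is $w^{(e)}$. The last barrier is a constant, which is at least $\log\cZ(K)$ by \eqref{eq:contract}.

It remains to compute this constant. Let $p=(2\alpha_e)_e$. For $q$ as in \eqref{eq:q}, with $E\subset\{1,\dots,n\}$, let
$$
\Theta(q)=c+(h+p)^\top(I-w)^{-1}(g+p),
$$
where $p$ is restricted to $E$. In the step from $q$ to $\tilde q$, the matrix $I-w$ is replaced by its Schur complement, and
$$
\tilde c=c+\frac{(h_e+p_e)(g_e+p_e)}{1-w_{ee}},\qquad\tilde g_i=g_i+\frac{w_{ie}(g_e+p_e)}{1-w_{ee}},\qquad\tilde h_j=h_j+\frac{(h_e+p_e)w_{ej}}{1-w_{ee}}.
$$
The block inversion formula then reads $\Theta(\tilde q)=\Theta(q)$. Therefore
$$
\log\cZ(K)\le q^{(n+1)}=\Theta(q^{(1)})=p^\top(I-W)^{-1}p\le\frac{4\sum_e\alpha_e^2}{1-\|W\|},
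$$
and we conclude with \eqref{eq:pivots}.
\end{proof}

\subsection{Proof of Theorem \ref{th:minors}}

We pass from the norm to the spectral radius by a diagonal similarity. Let $W_\veps$ be obtained by adding $\veps>0$ to every entry of $W$, with $\veps$ so small that $\rho_\veps=\rho(W_\veps)<1$. Let $u$ and $v$ be positive left and right Perron eigenvectors of $W_\veps$, and set
$$
\Delta=\diag\big((u_e/v_e)^{1/4}\big),\qquad K'=\Delta K\Delta^{-1},\qquad W'=\Delta^2W_\veps\Delta^{-2}.
$$
The positive vector $(\sqrt{u_ev_e})_e$ is an eigenvector of both $W'$ and $W'^\top$, with eigenvalue $\rho_\veps$. It is therefore the Perron vector of $W'^\top W'$, and $\|W'\|=\rho_\veps$. We also have $W'_{ij}\ge|K'_{ij}|^2$, $\cZ(K')=\cZ(K)$ and $L(W')=L(W_\veps)$. Lemma \ref{le:iterate} gives $\log\cZ(K)\le\cE(W_\veps)$. Letting $\veps\to0$ proves Theorem \ref{th:minors}, and Theorem \ref{th:det} follows by Lemma \ref{le:reduction}. \qed

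\section{Counting outliers: proof of Theorem \ref{th:count}}
\label{sec:count}

\subsection{Proof of Theorem \ref{th:count}}

For $\theta\in[0,2\pi]$, consider the rational function
$$
f_\theta(z)=\frac{\det(zI-A-e^{i\theta}X)}{\det(zI-A)}=\det\big(I-e^{i\theta}R(z)X\big).
$$
It has no pole on $\partial D$ or at $o$. When $f_\theta(o)\ne0$, the Poisson--Jensen formula gives
\begin{equation}\label{eq:PJ}
\Sigma(A+e^{i\theta}X)-\Sigma(A)=\int\log|f_\theta|\,d\nu-\log|f_\theta(o)| .
\end{equation}
The matrix $e^{i\theta}R(z)X$ satisfies (X1), and the associated matrix $\Phi$ is $\Phi_z$. By Theorem \ref{th:det}, $\E|f_\theta(z)|^2\le e^{\cE(\Phi_z)}$ for $z\in\partial D$. The convexity of the exponential yields
\begin{equation}\label{eq:convex}
\E\exp\Big(2\int\log|f_\theta|\,d\nu-\cE_D\Big)\le\E\int|f_\theta(z)|^2e^{-\cE(\Phi_z)}\,d\nu(z)\le1 .
\end{equation}
If $o=\infty$, then $f_0(o)=1$, and (i) follows from \eqref{eq:PJ} and \eqref{eq:convex}.

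In general, $f_\theta(o)$ is a polynomial in $e^{i\theta}$ with constant term $1$. It vanishes for finitely many $\theta$, and $\int_0^{2\pi}\log|f_\theta(o)|\,d\theta\ge0$. Averaging \eqref{eq:PJ}, we get
$$
\frac1{2\pi}\int_0^{2\pi}\Sigma(A+e^{i\theta}X)\,d\theta-\Sigma(A)\le\frac1{2\pi}\int_0^{2\pi}\!\!\int\log|f_\theta|\,d\nu\,d\theta .
$$
Part (ii) follows from \eqref{eq:convex} and another use of convexity. \qed

\subsection{Proof of Corollaries \ref{cor:disc} and \ref{cor:entries}}

For Corollary \ref{cor:disc}, take $A=0$, $D=\{|z|>r\}\cup\{\infty\}$ and $o=\infty$. Then $G(z)=\log(|z|/r)$, and $\Phi_z=\Phi/r^2$ on $\partial D$. The first claim is Theorem \ref{th:count}(i). The second one is Markov's inequality for the product minus one, which is non-negative.

For Corollary \ref{cor:entries}, Lemma \ref{le:T} gives, for $z\in\partial D$,
$$
L(\Phi_z)\le\kappa^2Ns+\frac{\kappa^5Ns}{2\delta}\le\frac{3\kappa^5Ns}{2\delta}.
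$$
Thus $\cE_D\le6\kappa^5Ns/\delta^2$. If $A+X$ has at least $k$ eigenvalues in $\Gamma$, then $\Sigma(A+X)\ge gk$. We conclude with Theorem \ref{th:count}(i) and Markov's inequality. \qed

\section{Stable outliers: proof of Theorem \ref{th:stable}}
\label{sec:stable}

Theorem \ref{th:det} makes the determinant tight as a random analytic function. To show that its limit points have no zero, we then only need traces of fixed order.

\subsection{Traces of fixed order}

\begin{lemma}\label{le:traces}
Let $Y=Y_N$ have independent centered entries with $\E|Y_{ij}|^2\le s_{ij}\le\kappa/N$ and $|Y_{ij}|\le\veps_N$, where $\veps_N\to0$. Let $R=R_N$ be deterministic with $\|R\|\le\kappa$, and define $T$ as in \eqref{eq:T}. For fixed $k\ge1$, as $N\to\infty$,
$$
\E|\Tr(RY)^k|^2\le k\Tr T^k+\IND_{\{k\text{ even}\}}\big(\Tr T^{k/2}\big)^2+o(1).
$$
\end{lemma}

\begin{proof}
In this proof, $C$ denotes constants which depend only on $k$ and $\kappa$.

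\medskip\noindent{\bf Step 1: cumulant expansion.} Let $\Lambda$ be the disjoint union of two copies of $\Z/k\Z$, one for the trace and one for its conjugate. Then
$$
|\Tr(RY)^k|^2=\sum_{(i_p,j_p)_{p\in\Lambda}}\ \prod_{p\in\Lambda}Y^{(p)}_{i_pj_p}R^{(p)}_{j_pi_{p+1}},
$$
where the superscript stands for complex conjugation when $p$ is in the second copy. We apply the moment-cumulant formula. A joint cumulant vanishes if it involves two different entries of $Y$, or if it has order one. So the expectation is $\sum_\pi V_\pi$, where $\pi$ runs over the partitions of $\Lambda$ without singleton, and
$$
V_\pi=\sum_{(i_b,j_b)_{b\in\pi}}\ \prod_{b\in\pi}c_b(i_b,j_b)\prod_{p\in\Lambda}R^{(p)}_{j_{b(p)}\,i_{b(p+1)}}.
$$
Here $b(p)$ is the block of $p$, and the indices range freely over $\{1,\dots,N\}$. The factor $c_b(i,j)$ is a cumulant of order $|b|$ of $Y_{ij}$ and $\overline{Y_{ij}}$. It satisfies $|c_b(i,j)|\le C\veps_N^{|b|-2}/N$, and $|c_b(i,j)|\le s_{ij}$ if $|b|=2$.

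Let $H_\pi$ be the bipartite multigraph whose $2|\pi|$ vertices are the symbols $i_b,j_b$, with one edge between $j_{b(p)}$ and $i_{b(p+1)}$ for each $p\in\Lambda$. Both $i_b$ and $j_b$ have degree $|b|\ge2$.

\medskip\noindent{\bf Step 2: reduction to pairings.} Consider a component of $H_\pi$ with $v$ vertices. We claim that the product of the moduli of its edge factors, summed over its indices, is at most $CN^{v/2}$. The component contains a cycle, of some length $\ell\ge2$. Keep a spanning subgraph made of this cycle and of trees attached to it, and bound the other factors by $\kappa$. Summing over a leaf costs at most $\kappa\sqrt N$, by the Cauchy--Schwarz inequality. The sum over the cycle is the trace of a product of $\ell\ge2$ matrices of Frobenius norm at most $\kappa\sqrt N$, so it is at most $(\kappa\sqrt N)^\ell$. This proves the claim. It follows that $|V_\pi|\le C\veps_N^{2k-2|\pi|}$, which is $o(1)$ unless $\pi$ is a pairing.

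\medskip\noindent{\bf Step 3: long cycles.} If $\pi$ is a pairing, $H_\pi$ is a disjoint union of even cycles. Suppose that one of them has length $\ell\ge4$. A vertex $j_b$ of this cycle has two distinct neighbors, so one of them is some $i_{b'}$ with $b'\ne b$. Fix all the indices except $j_b$ and $i_{b'}$. The factors which involve these two indices sum to an expression $\sum_{j,i}a_jR^{(p)}_{ji}a'_i$. The vector $a$ is the entrywise product of $c_b(i_b,\cdot)$ with a column of $R$ or $\overline R$. The vector $a'$ is the entrywise product of $c_{b'}(\cdot,j_{b'})$ with a row of $R$ or $\overline R$. Both have Euclidean norm at most $C/N$, so this expression is at most $CN^{-2}$ in modulus.

We bound everything else in absolute value. The rest of the cycle is a path with $\ell-3$ edges, which contributes at most $N(\kappa\sqrt N)^{\ell-3}$. The other cycles contribute at most $CN^{(2k-\ell)/2}$, and the other cumulants at most $CN^{-(k-2)}$. Altogether, $|V_\pi|\le CN^{-1/2}$.

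\medskip\noindent{\bf Step 4: the remaining pairings.} If all the cycles of $H_\pi$ have length two, then $\{p+1,p'+1\}$ is a block whenever $\{p,p'\}$ is. There are $k$ such pairings which match the two copies of $\Z/k\Z$, and each of them satisfies $|V_\pi|\le\Tr T^k$. The only other possibility is that $k$ is even and that $p$ is matched with $p+k/2$ in each copy. In this case, $|V_\pi|\le(\Tr T^{k/2})^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:stable}}

Let $w_0=(1-\delta)^{-1/4}>1$. For $|w|<w_0$ and $z\in U$, set
$$
F_N(w,z)=\det\big(I-wR_N(z)X_N\big).
$$
This function vanishes exactly when $z$ is an eigenvalue of $A_N+wX_N$. Below, $C$ denotes constants which depend only on $\kappa$ and $\delta$.

\medskip\noindent{\bf Step 1: tightness.} By Lemma \ref{le:T} with $s=\kappa/N$, for all large $N$,
\begin{equation}\label{eq:trT}
\Tr T_N(z)^k\le C(1-\delta)^k\qquad(k\ge1,\ z\in U).
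\end{equation}
We apply Theorem \ref{th:det} to $wR_N(z)X_N$. Since $w_0^2(1-\delta)<1$, we obtain $\E|F_N(w,z)|^2\le C$. By the mean value inequality, the supremum of $|F_N|^2$ on any fixed compact set has a bounded expectation. By Montel's theorem, $(F_N)$ is tight for the locally uniform convergence of analytic functions on $\{|w|<w_0\}\times U$. Let $F$ be a limit in law along a subsequence. We have $F(0,\cdot)=1$.

\medskip\noindent{\bf Step 2: truncation.} Fix $z\in U$ and write $R=R_N(z)$. By (X2), there is a sequence $\veps_N\to0$ such that $\tau_N=\max_{i,j}N\E[|X_{ij}|^2\IND_{\{|X_{ij}|>\veps_N/2\}}]$ tends to $0$. Let $Y_{ij}$ be $X_{ij}\IND_{\{|X_{ij}|\le\veps_N/2\}}$ minus its mean. Then $Y$ satisfies the assumptions of Lemma \ref{le:traces}, and $\E|X_{ij}-Y_{ij}|^2\le\tau_N/N$.

The coefficient of $w^m$ in $\det(I-wRX)$ is
$$
a_m(X)=(-1)^m\sum_{|J|=|J'|=m}\det R_{J',J}\,\det X_{J,J'} .
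$$
Expand each $\det X_{J,J'}-\det Y_{J,J'}$ into $m!$ differences of monomials. Two differences which involve distinct sets of entries are orthogonal. By telescoping, each of them has a second moment at most $m^2\tau_N\kappa^{m-1}N^{-m}$. Also, $\sum_{J,J'}|\det R_{J',J}|^2\le\binom Nm\kappa^{2m}$ by the Cauchy--Binet formula. Hence, for fixed $m$,
\begin{equation}\label{eq:coef}
\E|a_m(X_N)-a_m(Y)|^2\le m^2\kappa^{3m-1}\tau_N\longrightarrow0 .
\end{equation}

\noindent{\bf Step 3: the limit has no zero.} For small $w$, we may write
\begin{equation}\label{eq:explog}
F(w,z)=\exp\Big(-\sum_{k\ge1}\frac{t_kw^k}{k}\Big).
\end{equation}
By Newton's identities, $t_k$ is a universal polynomial in the Taylor coefficients of $F(\cdot,z)$ of order at most $k$. The same polynomial in $a_1(Y),\dots,a_k(Y)$ equals $\Tr(RY)^k$. By \eqref{eq:coef}, $\Tr(RY)^k$ converges in law to $t_k$ along the subsequence. Fatou's lemma, Lemma \ref{le:traces} and \eqref{eq:trT} give
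$$
\E|t_k|^2\le Ck(1-\delta)^k .
$$
So the series in \eqref{eq:explog} converges almost surely on $\{|w|<w_0\}$. The identity extends to this disc, and $F(\cdot,z)$ has no zero there.

Almost surely, this holds for all $z$ in a countable dense subset of $U$. For any other $z$, the function $F(\cdot,z)$ is a locally uniform limit of functions without zeros, and it equals $1$ at the origin. By Hurwitz's theorem, it has no zero either.

\medskip\noindent{\bf Step 4: conclusion.} The functions without zeros on the compact set $\{|w|\le1\}\times\Gamma$ form an open set, which has probability one under every limit point of the laws of the $F_N$. By tightness and the portmanteau theorem, $F_N$ belongs to this set with probability tending to one. This is the first claim. On this event, no eigenvalue of $A_N+wX_N$ meets $\Gamma$ as $w$ goes from $0$ to $1$. The second claim follows by continuity of the eigenvalues. \qed

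\section{Optimality: proof of Proposition \ref{prop:optimal}}
\label{sec:optimal}

\subsection{Constructive interferences}

Fix a small $\veps>0$ and an integer $m\ge2$. Set $\rho=1-\veps/4$, $\tau=\rho(\rho-\veps)$ and $\gamma=(\tau/2)^{1/4}$. We define a matrix $K$ indexed by $3m$ symbols $a_t,b_t,c_t$, $t\in\Z/m\Z$. Its non-zero entries are
$$
K_{c_ta_t}=K_{c_tb_t}=K_{a_tc_{t+1}}=K_{b_tc_{t+1}}=\gamma,\qquad K_{a_tb_t}=K_{b_ta_t}=\sqrt\veps .
$$
The vector equal to $1$ at the $c_t$ and to $\gamma^2/(\rho-\veps)$ elsewhere is a positive eigenvector of $W$, with eigenvalue $\rho$. So $\rho(W)=\rho$. Eliminating the $a_t$ and $b_t$, we find
$$
\det(I-W)=(1-\veps^2)^m\Big(1-\Big(\frac{\tau}{1-\veps}\Big)^m\Big),\qquad\text{where }\tau<1-\veps .
$$

Let $J$ contain all the $c_t$ and, for each $t$, at least one of $a_t,b_t$. Every permutation which contributes to $\det K_{J,J}$ is a single cycle, so all the terms have the same sign. The passage from $c_t$ to $c_{t+1}$ has total weight $\gamma^2$ if $J$ contains one of $a_t,b_t$, and $2\gamma^2\sqrt\veps$ if it contains both. Summing over these sets $J$, we get
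$$
\cZ(K)\ge(2\gamma^4+4\gamma^4\veps)^m=\big(\tau(1+2\veps)\big)^m .
$$
Since $\tau(1+2\veps)=1+\veps/2+O(\veps^2)$,
$$
\liminf_{m\to\infty}\frac{(1-\rho)\log\cZ(K)}{L(W)}\ge\frac\veps4\cdot\frac{\log(\tau(1+2\veps))}{-\log(1-\veps^2)}=\frac18+O(\veps).
$$
This proves (i) for Theorem \ref{th:minors}.

For Corollary \ref{cor:disc}, take $r=1$ and $X=\diag(\xi)K$. Here the $\xi_e$ are independent, take each of the values $\pm u$ with probability $1/(2u^2)$, and vanish otherwise, for some $u>1$. They have variance one, so $\Phi$ and $W$ have the same non-zero eigenvalues. When the support of $\xi$ is $J$, we have $\prod_i\max(1,|\lambda_i(X)|)\ge u^{|J|}|\det K_{J,J}|$. Therefore
$$
\E\prod_i\max(1,|\lambda_i(X)|)^2\ge(1-u^{-2})^{3m}\,\cZ(K),
$$
and it suffices to take $u$ large.

\subsection{Summands of rank two}

Let $N=2m$, and let $\xi_1,\dots,\xi_m$ be independent standard complex Gaussian variables. With indices modulo $2m$, set
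$$
X=\sigma\sum_{k=1}^m\xi_k\big(e_{k+1}e_k^*+e_{k+m+1}e_{k+m}^*\big),\qquad\frac12<\sigma^4<1 .
$$
Then $\det(I-X)=1-\sigma^{2m}\prod_k\xi_k^2$, so that $\E|\det(I-X)|^2=1+(2\sigma^4)^m$ tends to infinity with $m$. On the other hand, $\Phi$ sends $e_i\otimes e_j$ to $\sigma^2e_{i+1}\otimes e_{j+1}$ if $i\equiv j$ modulo $m$, and to zero otherwise. Thus $\rho(\Phi)=\sigma^2$ and $\det(I-\Phi)=(1-\sigma^{4m})^2$, so that $\cE(\Phi)\to0$. This proves (ii).

\subsection{Outliers in a hole}

We use the nilpotent example of \cite{BC}. Let $A=\sum_{i<N}e_ie_{i+1}^*+e_Ne_1^*$ be the cyclic shift, and let $X=\xi e_Ne_1^*$, where $\xi=-1$ with probability $1/10$ and $\xi=1/9$ otherwise. This variable is centered, with variance $1/9$. We have $R(z)_{1N}=1/(z^N-1)$, and the only non-zero eigenvalue of $\Phi_z$ is $|z^N-1|^{-2}/9$. For $|z|\le1/2$, it is at most $4/9$.

Take $D=\{|z|<1/2\}$ and $o=1/4$. Then $\Sigma(A)=0$, and $\cE_D$ is bounded uniformly in $N$. However, with probability $1/10$, the matrix $A+X$ is nilpotent and $\Sigma(A+X)=N\log2$. This proves (iii). \qed

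\end{document}
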